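\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}[theorem]{Sublemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\mbq}{\mathbb{Q}}
\newcommand{\mbz}{\mathbb{Z}}
\newcommand{\mbg}{\mathbb{G}}
\newcommand{\gal}{\operatorname{Gal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}

\title{A bound for the $p$-adic levels of a non-CM elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $E$ be a non-CM elliptic curve over a number field $K$, and let $p^{n_p}$ be the level of its $p$-adic Galois image. Jones asked whether $n_p$ is bounded independently of both $E$ and $p$. We prove that the product of the odd prime powers $p^{n_p}$ with $n_p>C$ is at most $(2|d_K|\log 3R_E)^C$. Here $C$ is effective and depends only on the degree of $K$, $d_K$ is the discriminant of $K$, and $R_E$ is the norm of the product of the primes of potentially multiplicative reduction. The bound is unconditional, and it involves neither the height of $E$ nor its other bad primes. In particular, over every number field, the answer to Jones's question is affirmative for curves with $S$-integral $j$-invariant.
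\end{abstract}

\section{Introduction}

Let $K$ be a number field of degree $d$ and discriminant $d_K$, and let $E$ be an elliptic curve over $K$ without complex multiplication. Write
\[
G_E\subseteq GL_2(\hat{\mbz}) \qquad\text{and}\qquad G_p\subseteq GL_2(\mbz_p)
\]
for the images of $\gal(\ol K/K)$ acting on the torsion of $E$ and on the Tate module $T_pE$. Serre \cite{serre} proved that $G_E$ is open. Its level is the torsion conductor $m_E$ of \cite{jones}. We study the corresponding invariant of $G_p$.

\begin{definition}
The \textbf{level exponent} $n_p(E)$ is the least integer $n\geq 0$ for which $G_p$ contains the kernel of $GL_2(\mbz_p)\rightarrow GL_2(\mbz/p^n\mbz)$.
\end{definition}

Serre's uniformity question asks whether $n_p(E)=0$ as soon as $p$ is large in terms of $K$. Arai \cite{arai} used Faltings's theorem to bound $n_p(E)$, ineffectively, in terms of $K$ and $p$. In order to control $m_E$, Jones \cite{jones} proposed a statement lying between these two.

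\begin{question}\label{jonesq}
Given $K$, is $n_p(E)$ bounded as $p$ runs over all primes and $E$ over all non-CM elliptic curves over $K$?
\end{question}

This is open already for $K=\mbq$. In that case, for $p>37$, the group $G_p$ is either $GL_2(\mbz_p)$ or the inverse image of the normalizer of a non-split Cartan subgroup modulo some $p^n$. This was shown by Bisatt, Furio and Lombardo \cite{bfl}, following \cite{mazur}, \cite{bpr} and \cite{furio} among others, but it leaves $n$ unbounded. The available bounds for the size of the image grow with the height of $E$ (\cite{zywina}, \cite{lombardo}, \cite{furio}, \cite{bfl}) or with the product of all its bad primes (\cite{zywina}, \cite{furio}). Bounds for the non-surjective primes in terms of the logarithm of the conductor are known under the Generalized Riemann Hypothesis (\cite{serre3}, \cite{lv}). None of these is uniform on the set of curves with integral $j$-invariant. For such curves Baker's method bounds the height (\cite{bilu}, \cite{bs}, \cite{sha}, \cite{cai}), but the resulting estimates are at least exponential in $p$, which is too weak for Question \ref{jonesq}.

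Let $R_E$ be the norm of the product of the primes $v$ of $K$ with $v(j(E))<0$, and put
\[
\Lambda_E:=2\,|d_K|\log (3R_E).
\]
Our main result is the following.

\begin{theorem}\label{main}
There is an effectively computable $C=C(d)$ such that every non-CM elliptic curve $E$ over a number field of degree $d$ satisfies
\[
\prod_{\substack{p \text{ odd}\\ n_p(E)>C}} p^{\,n_p(E)}\;\leq\;\Lambda_E^{\,C}.
\]
In particular, $n_p(E)\leq C$ for every odd prime $p\geq\Lambda_E$.
\end{theorem}

Together with Arai's theorem at $p=2$, this gives

\begin{corollary}\label{integral}
Let $K$ be any number field and $S$ a finite set of its primes. Then $n_p(E)$ is bounded as $p$ runs over all primes and $E$ over all non-CM elliptic curves over $K$ with $S$-integral $j$-invariant.
\end{corollary}

For example, let $K=\mbq$, let $p$ be any odd prime and let $n>C$. By Theorem \ref{main}, every integral point of $X_{\mathrm{ns}}^+(p^n)$ is a CM point, and at a non-cuspidal, non-CM rational point the product of the primes in the denominator of $j$ is at least $\frac13\exp(\frac12p^{n/C})$.

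Jones observed that an affirmative answer to Question \ref{jonesq} over $\mbq$ would bound $m_E$ by a fixed power of the product of the non-surjective primes and the bad primes. We obtain a bound of this kind unconditionally, over every number field. Let $\Delta_E$ be the minimal discriminant ideal, and let $A(E)$ be $30$ times the product of the primes $p>5$ at which the mod $p$ representation is not surjective.

\begin{corollary}\label{conductor}
There is a constant $C'=C'(d)$ such that, for all non-CM elliptic curves $E$ over $K$,
\[
[GL_2(\hat\mbz):G_E]\ll_K \big(A(E)\log 3R_E\big)^{C'},\qquad
m_E\ll_K \big(A(E)\log 3R_E\big)^{C'}\rad(N_{K/\mbq}\Delta_E).
\]
\end{corollary}

The proof of Theorem \ref{main} runs as follows. If the level is large then, after an isogeny, the denominator of $j(E)$ is an $m$-th power with $m$ large, and $E$ lies on a modular curve of much smaller level which still has many cusps. Its modular units give $t$ independent linear forms in $O(t)$ logarithms, all small at one place. We use all $t$ forms at once. The quantities which usually spoil Baker's method, namely the regulator, the dependence on the number of logarithms and the norm of the place, then enter essentially through their $t$-th roots.

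\begin{remark}
We do not settle Question \ref{jonesq} in full: the case left open is that of curves for which $R_E$ is exponentially large in a power of $p^{n_p(E)}$. Nor do we bound the non-surjective primes themselves, as Serre's question would require.
\end{remark}

\begin{notation}
We write $h$ for the absolute logarithmic Weil height. Absolute values $|\cdot|_w$ extend the usual ones on $\mbq$, and a place $w$ of a number field $F$ has weight $\epsilon_w:=[F_w:\mbq_w]/[F:\mbq]$. For a fractional ideal $\mf c$ we put
\[
\|\mf c\|:=\sum_{\mf p}|\ord_{\mf p}\mf c|\log N\mf p .
\]
The kernel of $SL_2(\mbz_p)\rightarrow SL_2(\mbz/p^a\mbz)$ is denoted by $\Gamma(p^a)$, and
\[
I_p:=[SL_2(\mbz_p):G_p\cap SL_2(\mbz_p)].
\]
Conjugation by $GL_2(\mbq_p)$ preserves Haar measure on $SL_2(\mbq_p)$, so $I_p$ is invariant under $K$-isogeny. So is $R_E$. Implied constants without a subscript are effective and depend only on $d$.
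\end{notation}

\section{Acknowledgments}

The argument draws on several existing ideas. Baker's method was brought to modular curves by Bilu \cite{bilu}, and we use the estimates for Siegel functions of Bilu and Parent \cite{bp}. That $t$ simultaneous linear forms lead to $t$-th roots is known from the work of Loxton \cite{loxton} and of Philippon and Waldschmidt \cite{pw}; the latter authors also introduced the device of choosing the obstructing subgroup in advance. Our Lemma \ref{forms} is proved by Schneider's method with Laurent's interpolation determinants, as developed in \cite{wald}. Treating an $m$-th power as a single logarithm is a classical device, used for instance in \cite{bombieri}. The group theory in Lemma \ref{cusps} is in the spirit of \cite{fl} and \cite{lombardo}, and the passage from $p$-adic to adelic levels follows \cite{serre2} and \cite{jones}.

\section{Proof of Theorem \ref{main}}

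The stable Faltings height of $E$ is $O(h(j(E))+1)$, so \cite[Theorem 1.1]{lombardo} has the following consequence.

\begin{theorem}[Lombardo]\label{lombardothm}
There is an effective integer $\gamma=\gamma(d)\geq6$ such that
$[GL_2(\hat\mbz):G_E]\leq (h(j(E))+2)^{\gamma}$.
\end{theorem}

We will play this against the next theorem, whose proof occupies Section \ref{heightsection}.

\begin{theorem}\label{height}
There is an effective integer $C_1=C_1(d)\geq 6$ with the following property. Let $N=\prod p^{s_p}$ be an odd integer such that $N\geq\Lambda_E^5$ and
\[
s_p\geq 40,\qquad I_p>p^{36s_p}\qquad\text{for all } p\mid N .
\]
Let $m\geq1$ be an integer dividing $v(j(E))$ for every prime $v$ with $v(j(E))<0$. Then
\[
\min\{m,\;h(j(E))+2\}<N^{C_1}.
\]
\end{theorem}

The integer $m$ is supplied by

\begin{lemma}\label{power}
Let $\mc P$ be a finite set of odd primes, and for $p\in\mc P$ let $k_p\geq d$ be an integer with $I_p>p^{6k_p}$. Then $E$ is $K$-isogenous to a curve $E'$ such that $\prod_{p\in\mc P}p^{k_p-d}$ divides $v(j(E'))$ whenever $v(j(E'))<0$.
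\end{lemma}

\noindent\emph{Proof of Theorem \ref{main}.}
Let $p$ be odd. A subgroup of index $p^e$ in the pro-$p$ group $1+pM_2(\mbz_p)$ contains all $p^e$-th powers, hence contains $1+p^{e+1}M_2(\mbz_p)$. As $\det G_p$ has index at most $d$ in $\mbz_p^*$, it follows that
\begin{equation}\label{levelindex}
p^{\,n_p(E)-1}\leq [GL_2(\mbz_p):G_p]\leq d\,I_p .
\end{equation}
Put $\kappa:=\gamma C_1+8$ and $C:=40d\kappa$. Let $\mc P$ be the set of odd primes with $n_p(E)>C$, which we may suppose non-empty, and define
\[
s_p:=\lfloor n_p(E)/\kappa\rfloor\geq 40d,\qquad N:=\prod_{p\in\mc P}p^{s_p},\qquad k_p:=(C_1+1)s_p .
\]
By \eqref{levelindex} we have $I_p\geq p^{(\kappa-1)s_p}$, which exceeds both $p^{6k_p}$ and $p^{36s_p}$. Let $E'$ be the curve given by Lemma \ref{power}. Then $m:=N^{C_1}$ divides all the negative valuations of $j(E')$. Moreover
\[
[GL_2(\hat\mbz):G_{E'}]\geq\prod_{p\in\mc P}I_p\geq N^{\gamma C_1},
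\]
so $h(j(E'))+2\geq N^{C_1}$ by Theorem \ref{lombardothm}. The conclusion of Theorem \ref{height} therefore fails for $E'$, and we must have $N<\Lambda_E^5$. Hence
\[
\prod_{p\in\mc P}p^{\,n_p(E)}\leq N^{2\kappa}\leq\Lambda_E^{10\kappa}\leq\Lambda_E^C .
\]
\hfill$\Box$\\

\noindent\emph{Proof of Lemma \ref{power}.}
Fix $p\in\mc P$ and write $k=k_p$. We first find a $G_p$-stable lattice in $T_pE\otimes\mbq_p$ on which every unipotent element of $G_p$ is trivial modulo $p^k$.

Let $1+X$ and $1+X'$ be unipotent elements of $G_p$. If $\tr XX'=0$, then $X$ and $X'$ are linearly dependent. Otherwise let $a=\ord_p\tr XX'$. In a suitable basis of $T_pE\otimes\mbq_p$ we have $X=e_{12}$ and $X'=(\tr XX')e_{21}$, so $G_p$ contains $1+\mbz_pe_{12}$ and $1+p^a\mbz_pe_{21}$. The identity
\[
\begin{pmatrix}1&1\\0&1\end{pmatrix}\begin{pmatrix}1&0\\y&1\end{pmatrix}
=\begin{pmatrix}1&0\\ \frac y{1+y}&1\end{pmatrix}\begin{pmatrix}1+y&0\\0&\frac1{1+y}\end{pmatrix}\begin{pmatrix}1&\frac1{1+y}\\0&1\end{pmatrix}
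\]
shows that, in this basis, $G_p$ contains the diagonal elements of $\Gamma(p^{a+1})$, and hence all of $\Gamma(p^{a+1})$. Thus $I_p\leq p^{3(a+1)}$, and so $a\geq2k$. In either case, some lattice is stable under both $p^{-k}X$ and $p^{-k}X'$.

In the Bruhat--Tits tree, let $\mc T_X$ be the subtree fixed by $1+p^{-k}X$. We have just seen that these subtrees meet pairwise. Each also meets the ball of radius $k$ about the class of $T_pE$: if $X\in\mbz_pe_{12}$ in a basis $e_1,e_2$ of $T_pE$, then $\mc T_X$ contains the class of $\langle e_1,p^ke_2\rangle$. Finitely many pairwise intersecting subtrees have a common vertex, and the ball is finite. So the intersection of the ball with all the $\mc T_X$ is a non-empty finite tree. It is stable under $G_p$, which acts without inversions because its determinants are units. Hence $G_p$ fixes one of its vertices, and this gives the required lattice.

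Let $E'$ be a $K$-isogenous curve having these lattices as its Tate modules, for $p\in\mc P$, and suppose $v(j(E'))<0$. Over an extension $K'/K_v$ of degree at most $2$, the curve $E'$ is a Tate curve with parameter $q$, where $v(q)=-v(j(E'))$. The absolute Galois group of $K_\infty:=K'(\mu_{p^\infty})$ acts unipotently on $T_pE'$, hence trivially on $E'[p^k]$. So $q$ is a $p^k$-th power in $K_\infty$.

If $v\nmid p$, then $K_\infty/K'$ is unramified, and $p^k\mid v(q)$ because $p$ is odd. If $v\mid p$, the class of $q$ in $K'^*/K'^{*p^k}$ comes from $H^1(\gal(K_\infty/K'),\mu_{p^k})$. This group is killed by $u-1$ for every value $u$ of the cyclotomic character on $\gal(K_\infty/K')$. The $p$-part of the index of these values in $\mbz_p^*$ is at most $d$, so we may take $u=1+p^d$. Hence $p^{k-d}\mid v(q)$.
\hfill$\Box$\\

\noindent\emph{Proof of Corollary \ref{conductor}.}
Write $A=A(E)$, let $G_A$ be the projection of $G_E$ to $\prod_{p\mid A}GL_2(\mbz_p)$, and let $G'\subseteq G_A$ be the kernel of reduction modulo $A$. Being pronilpotent, $G'$ is the product of its projections $G'_p$. The index $p^{\beta_p}$ of $G'_p$ in $G_p\cap(1+pM_2(\mbz_p))$ divides $[G_A:G']$, so $\prod p^{\beta_p}\leq A^4$. Taking $p^{\beta_p}$-th powers, we find that $G_A$ contains the kernel of reduction modulo
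\[
M:=\prod_{p\mid A}p^{\,n_p(E)+2+\beta_p}\ll_K (A\Lambda_E)^{C+6}.
\]
Here we used Theorem \ref{main} and, at $p=2$, Arai's theorem. The closed commutator subgroup of $G_A$ therefore contains all elements of determinant $1$ which are trivial modulo $4M^2$ (see \cite[Lemma 3.3]{lombardo}). Also $G_E\supseteq\prod_{p\nmid A}SL_2(\mbz_p)$, by \cite[Lemma 5, p.~IV-26]{serre2}. Since $\det G_E$ has index at most $d$, the index of $G_E$ is at most $d(4M^2)^3$. The bound for $m_E$ now follows from the inequality
\[
m_E\leq 2\,[GL_2(\hat\mbz):G_E]\,\rad\big(|d_K|\,N_{K/\mbq}\Delta_E\big)
\]
of \cite[Theorem 1.2]{jones2}.
\hfill$\Box$

\section{Proof of Theorem \ref{height}}\label{heightsection}

Write $j=j(E)$ and $\Lambda=\Lambda_E$, and let $\omega$ be the number of primes $v$ of $K$ with $v(j)<0$. Note that $\omega+1\leq\Lambda$ and $N\geq3^{40}$.

Let $w$ be a place of $K(E[N])$. If $w$ is archimedean, let $q_w=e^{2\pi i\tau}$, where $\tau$ is a point of the standard fundamental domain representing $E$ at $w$. If $w$ is finite and $|j|_w>1$, let $q_w$ be the Tate parameter. In these two cases put $y_w:=-\log|q_w|_w$, and otherwise put $y_w:=0$. Define
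\[
Y:=\sum_w\epsilon_wy_w .
\]
Then $h(j)\leq Y+O(1)$, so we may assume that $Y\geq N^6$. We need three lemmas. The first produces many numbers close to $1$.

\begin{lemma}\label{units}
There are an integer $t$ with $\Lambda\leq t\leq N^2$, a field $F$ with $K\subseteq F\subseteq K(\mu_N)$ and $[F:K]\leq3t$, a place $w$ of $F$, and multiplicatively independent $\xi_1,\dots,\xi_t\in F^*$, such that:
\begin{enumerate}
\item[(i)] either $w$ is archimedean, or $w$ lies over a prime $v$ with $v(j)<0$ and $F_w=K_v$;
\item[(ii)] $h(\xi_i)\leq N^{O(1)}Y$ and $|\xi_i-1|_w\leq\exp(-Y/N^5)$;
\item[(iii)] $\xi_i\mc O_F=\mf c_i^m\mf r_i$, where $\mf c_i$ is supported on the primes at which $j$ is not integral, $\|\mf c_i\|\leq N^{O(1)}Y/m$ and $\|\mf r_i\|\leq N^{O(1)}$.
\end{enumerate}
\end{lemma}

For $\Theta\geq1$, call a finitely generated group $\Gamma\subset F^*$ of rank $n$ \textbf{$\Theta$-dense} if, for every $A\geq1$, it has at least $A^n/\Theta$ elements of height at most $A$.

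\begin{lemma}\label{count}
Let $F$ be a number field of degree $D$, and let $\mf a_1,\dots,\mf a_k$ be fractional ideals with $\|\mf a_i\|\leq A_i$, where $A_i\geq1$. The elements of $F^*$ whose ideals lie in the group generated by the $\mf a_i$ form a group of rank at most $k+D$. It is $\Theta$-dense for
\[
\Theta=c^D|d_F|\prod_{i=1}^k(kA_i),
\]
where $c\geq 1$ is an effective absolute constant.
\end{lemma}

The third lemma is the estimate for simultaneous linear forms in logarithms.

\begin{lemma}\label{forms}
Let $w$ be a place of a number field $F$ of degree $D$. Put $P=1$ if $w$ is archimedean, and $P=\ell^{2[F_w:\mbq_\ell]}$ if $w$ lies over the prime $\ell$. Let $\Gamma\subset F^*$ be $\Theta$-dense of rank $n$. Let $t\geq2$ and $Z\geq 1$, and let $\xi_1,\dots,\xi_t\in\Gamma$ be multiplicatively independent, with $h(\xi_i)\leq Z$ and $|\xi_i-1|_w\leq e^{-U}$. Then, for any $Q\geq\max\{100,\,D,\,n+1,\,\log(Z\Theta P)\}$,
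\[
U\leq Q^{35n/t}\,(\Theta P)^{1/(t-1)} .
\]
\end{lemma}

Granting these, take $F$, $w$ and the $\xi_i$ from Lemma \ref{units}, and let $U=Y/N^5$. We have $D\leq3dt$ and $|d_F|\leq(|d_K|N)^D\leq N^{2D}$. By (i), $\log P\leq2d\log R_E\leq dt$, so $P^{1/(t-1)}\ll1$. We apply Lemmas \ref{count} and \ref{forms} twice. By (iii), the $\xi_i$ lie in $\Gamma$ both times.

First let the $\mf a_i$ be the ideals $\mf r_1,\dots,\mf r_t$ together with the at most $D\omega$ primes of $F$ at which $j$ is not integral. Then $n\ll t\Lambda$ and $\Theta\leq N^{O(t\Lambda)}$, and we may take $Q=N^{O(1)}\log Y$. We obtain $Y\leq(N\log Y)^{O(\Lambda)}$. Since $\Lambda\leq N$, this implies
\begin{equation}\label{apriori}
\log Y\ll\Lambda\log N\leq t\log N .
\end{equation}

Next let the $\mf a_i$ be the $2t$ ideals $\mf c_i$ and $\mf r_i$. Now $n\ll t$ and $\Theta\leq N^{O(t)}(1+Y/m)^t$, and by \eqref{apriori} we may take $Q=N^{O(1)}$. We obtain
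\[
Y\leq N^{O(1)}(1+Y/m)^{t/(t-1)}\leq N^{O(1)}(1+Y/m),
\]
because $(1+Y)^{1/(t-1)}\leq N^{O(1)}$ by \eqref{apriori}. Hence $\min\{m,Y\}\leq N^{O(1)}$, which is Theorem \ref{height}.
\hfill$\Box$\\

It remains to prove the three lemmas. For Lemma \ref{units} we must first find enough cusps. For $p\mid N$, let $\tilde G_p\subseteq\operatorname{Aut}(E[p^{s_p}])$ be the group generated by the Galois image and the scalars, and let $H_p$ be its subgroup of elements of determinant $1$.

\begin{lemma}\label{cusps}
There is a $\tilde G_p$-stable set $\Omega_p$ of $H_p$-orbits of points of order $p^{s_p}$, all having the same stabilizer in $\tilde G_p$, with $|\Omega_p|\geq p^{s_p/4}+1$.
\end{lemma}

\noindent\emph{Proof of Lemma \ref{cusps}.}
Write $s=s_p$ and $\mf{sl}_2=\mf{sl}_2(\mbz_p)$. Let $H^1:=(\mbz_p^*G_p)\cap\Gamma(p)$, and let $\mf m\subseteq p\,\mf{sl}_2$ be the $\mbz_p$-span of $\log H^1$. It is stable under conjugation by $H^1$.

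Suppose that $\mf m\supseteq p^a\mf{sl}_2$. The logarithm identifies $\Gamma(p^{a+1})/\Gamma(p^{2a+1})$ with the additive group $p^{a+1}\mf{sl}_2/p^{2a+1}\mf{sl}_2$. Taking products of $p^a$-th powers of elements of $H^1$, we see that $H^1\Gamma(p^{2a+1})\supseteq\Gamma(p^{2a})$. Successive $p$-th powers then show that the closed group $H^1$ contains $\Gamma(p^{2a})$. Taking commutators gives $G_p\supseteq\Gamma(p^{4a})$ (see \cite[Lemma 3.3]{lombardo}), and so $I_p\leq p^{12a}$.

Since $I_p>p^{36s}$, there is therefore a basis $X_1,X_2,X_3$ of $\mf{sl}_2$ with
\[
\mf m=\bigoplus_i p^{a_i}\mbz_pX_i,\qquad a_1\leq a_2\leq a_3,\qquad a_3>3s .
\]
We claim that, modulo $p^s$, the group $H^1$ either commutes with some $X\in\mf{sl}_2\setminus p\,\mf{sl}_2$ or preserves a direct summand of rank one. If $a_2\geq s$, take $X=X_1$. If $a_2<s$, define $X\in\mf{sl}_2$ by $\tr XX_1=\tr XX_2=0$ and $\tr XX_3=1$. For $g\in H^1$ and $i=1,2$ we have $g^{-1}X_ig\in p^{-s}\mf m$, so its $X_3$-coordinate is divisible by $p^{2s}$. Hence
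\[
gXg^{-1}\equiv\lambda_gX \pmod{p^{2s}},\qquad\lambda_g\equiv1\pmod p,
\]
and $(\lambda_g^2-1)\det X\equiv0\pmod{p^{2s}}$. If $p^s\nmid\det X$, then $\lambda_g\equiv1\pmod{p^s}$. If $p^s\mid\det X$, the image of $X$ modulo $p^s$ is a stable direct summand of rank one. This proves the claim.

In the first case of the claim, $H^1$ preserves the quadratic form $\det(u,Xu)$ modulo $p^s$. This form represents a unit, so it takes at least $p^{s-1}$ values on primitive vectors $u$. In the second case we may suppose $H^1$ upper triangular modulo $p^s$. With $r=\lfloor s/2\rfloor$, it then permutes the primitive vectors $(x,p^{s-r}y)$ and preserves $xy\bmod p^r$. In both cases $H^1$ has at least $p^r$ orbits on the points of order $p^s$.

The elements of $H_p$ which are trivial modulo $p$ lie in the image of $H^1$, and they form a subgroup of index at most $p^3$. So $H_p$ has at least $p^{r-3}$ orbits. These are permuted by the cyclic group $\tilde G_p/H_p\subseteq(\mbz/p^s\mbz)^*$, which has at most $sp$ subgroups. Let $\Omega_p$ consist of all the orbits with the most frequent stabilizer. Then $|\Omega_p|\geq p^{r-4}/s\geq p^{s/4}+1$, because $s\geq40$.
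\hfill$\Box$\\

Let $B_2$ be the function on $\mbq/\mbz$ given by $\theta^2-\theta+\frac16$ for $0\leq\theta<1$. For a function $f$ on a finite abelian group $\mc A$, and for $\alpha\in\operatorname{Hom}(\mc A,\mbq/\mbz)$, put
\[
f^\sharp(\alpha):=\sum_{a\in\mc A}f(a)B_2(\alpha(a)).
\]

\begin{sublemma}\label{fourier}
If $f$ is real and even, then $\max|f|\leq30\max|f^\sharp|$.
\end{sublemma}

\noindent\emph{Proof of Sublemma \ref{fourier}.}
Let $\hat f(\alpha)=\sum_af(a)\cos2\pi\alpha(a)$. The Fourier series of $B_2$ gives $\pi^2f^\sharp(\alpha)=\sum_{k\geq1}\hat f(k\alpha)/k^2$. Choosing $\alpha$ to maximize $|\hat f|$, we get
$\pi^2\max|f^\sharp|\geq(2-\pi^2/6)\max|\hat f|$. Finally, $\max|f|\leq\max|\hat f|$ by Fourier inversion.
\hfill$\Box$\\

\noindent\emph{Proof of Lemma \ref{units}.}
\emph{Step 1: Siegel units.} At a place $w$ of $K(E[N])$ with $y_w>0$, uniformize $E$ by $\mbg_m/q^{\mbz}$ with $q=q_w$. Each $a\in E[N]$ is represented by a unique $z$ with $|z|_w=|q|_w^{\theta}$ and $0\leq\theta<1$. Setting $\alpha_w(a):=\theta$ defines a character $\alpha_w:E[N]\rightarrow\mbq/\mbz$ of order $N$. If $w$ is finite, the decomposition group preserves $\alpha_w$ up to sign. When $y_w=0$, let $\alpha_w$ be any character of order $N$.

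The $12N^2$-th powers of the Siegel functions take values $g_a\in K(E[N])^*$ at $E$, indexed by the non-zero points $a\in E[N]$. We use the following facts from \cite[Chapter 2]{kl} and \cite[Sections 2 and 4]{bp}. First, $\sigma(g_a)=g_{\sigma a}$ for $\sigma\in\gal(\ol K/K)$. Second, when $y_w>0$,
\begin{equation}\label{product}
g_a=q^{6N^2B_2(\alpha_w(a))}\Big((1-z)\prod_{k\geq1}(1-q^kz)(1-q^k/z)\Big)^{12N^2},
\end{equation}
where the exponent of $q$ is an integer. Third, at every place,
\begin{equation}\label{local}
\Big|\log|g_a|_w+6N^2B_2(\alpha_w(a))\,y_w\Big|\leq12N^2\,\big|\log|N|_w\big| .
\end{equation}
Note that $\sum_w\epsilon_w|\log|N|_w|=2\log N$. In particular $h(g_a)\leq N^2Y$.

\emph{Step 2: every cusp carries part of the height.} For a character $\alpha$ of $E[N]$ put
\[
\mu(\alpha):=\frac12\sum_{w:\ \alpha_w=\pm\alpha}\epsilon_wy_w .
\]
This is an even function of total mass $Y$. The product formula and \eqref{local} give $|\mu^\sharp(a)|\leq4\log N$ for $a\neq0$. Let $\mu_0$ be the uniform distribution of mass $Y$ on the characters of order $N$.

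We check that $\mu_0^\sharp(a)=0$ for $a\neq 0$. For $k\mid N$, the sum of $B_2(\alpha(a))$ over the characters killed by $k$ is $\frac16(k/e_k)^2$, where $e_k$ is the order of $a$ modulo $kE[N]$. Choose $p$ such that the $p$-component of $a$ is non-zero. If $p^{s_p}\mid k$, then $k/e_k$ is unchanged on replacing $k$ by $k/p$. So the terms cancel in pairs under M\"obius inversion.

Sublemma \ref{fourier}, applied to $\mu-\mu_0$, now gives $|\mu-\mu_0|\leq120\log N$. As $Y\geq N^6$,
\begin{equation}\label{equi}
\mu(\alpha)\geq Y/(2N^2)\qquad\text{for every $\alpha$ of order $N$.}
\end{equation}

\emph{Step 3: the field and the place.} Put $\tilde G=\prod\tilde G_p$, $H=\prod H_p$ and $\Omega=\prod\Omega_p$, so that $\Omega$ is a set of $H$-orbits of points of order $N$. Let $F$ be the field cut out by the Galois action on $\Omega$. By Lemma \ref{cusps}, we have $F\subseteq K(\mu_N)$ and $[F:K]\leq|\Omega|$, and $\gal(\ol K/F)$ is the stabilizer of any one member of $\Omega$.

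Fix $b$ with $Hb\in\Omega$. Fix also a perfect alternating pairing $\langle\ ,\ \rangle$ on $E[N]$ with values in $\frac1N\mbz/\mbz$, and let $\alpha:=\langle\,\cdot\,,b\rangle$. For $\sigma\in\tilde G$ we have $\alpha\circ\sigma^{-1}=\langle\,\cdot\,,\sigma^*b\rangle$, where $\sigma^*=\sigma/\det\sigma$ satisfies $\sigma\sigma^*\in H$. Hence $\gal(\ol K/F)$ is also the stabilizer of the orbit $H\alpha$.

The places with $y_w>0$ have total weight at most $\omega+1\leq N$. So by \eqref{equi} there is a place $w$ with
\begin{equation}\label{goodplace}
\alpha_w=\pm\alpha,\qquad y_w\geq Y/N^3 .
\end{equation}
We fix it, and use the same letter for its restriction to $F$. If $w$ is finite, its decomposition group preserves $H\alpha$, because $-1\in H$. This proves (i).

\emph{Step 4: independence.} Let $\mc X$ be the group of $H$-invariant functions $x:E[N]\rightarrow\mbz$ which are supported on the orbits in $\Omega$ and sum to zero on each coset of each $E[p^{s_p}]$. It has rank $\prod_p(|\Omega_p|-1)$, and products of differences of indicator functions give a basis with values in $\{0,\pm1\}$.

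For a point $a$ of order $N$, put $c_a(\alpha):=1$ if $\alpha(a)\neq0$. If $\alpha(a)=0$, put $c_a(\alpha):=(1-e_N(a,a'))^{12N^2}$, where $e_N$ is now the Weil pairing and $\alpha(a')=1/N$. In this second case $c_a(\alpha)$ is the factor $(1-z)^{12N^2}$ in \eqref{product} at the place $w$. For $x\in\mc X$ define
\[
g^x:=\prod_ag_a^{x(a)},\qquad c^x:=\prod_ac_a(\alpha)^{x(a)},\qquad\xi(x):=g^x/c^x .
\]
Clearly $g^x\in F$. Also $\sigma(c_a(\alpha))=c_{\sigma a}(\alpha\circ\sigma^{-1})$ for $\sigma\in\gal(\ol K/K)$, while $c_{\eta a}(\alpha\circ\eta^{-1})=c_a(\alpha)$ for $\eta\in H$. Since $\gal(\ol K/F)$ preserves $x$ and $H\alpha$, we get $c^x\in F$.

We claim that $\xi:\mc X\rightarrow F^*$ is injective. Let $\beta$ be a character of $E[N]$. If $\beta$ kills some $E[p^{s_p}]$, then $x^\sharp(\beta)=0$. Otherwise let $N/k$ be the order of $\beta$. Every $\beta'$ with $k\beta'=\beta$ then has order $N$. Since $x$ is supported on points of order $N$, the relation $B_2(k\theta)=k\sum_{i\bmod k}B_2(\theta+i/k)$ gives
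\[
x^\sharp(\beta)=\sum_{k\beta'=\beta}x^\sharp(\beta').
\]
By Sublemma \ref{fourier}, the sum of $|x^\sharp(\beta')|$ over all $\beta'$ of order $N$ is therefore at least $\frac1{30}\max|x|$. Using \eqref{local} and \eqref{equi},
\[
2h(g^x)=\sum_{w'}\epsilon_{w'}\big|\log|g^x|_{w'}\big|\geq\Big(\frac Y{10}-24N^4\log N\Big)\max|x| .
\]
On the other hand $2h(c^x)\leq24N^4\max|x|$. As $Y\geq N^6$, we have $g^x\neq c^x$ for $x\neq0$, as claimed.

\emph{Step 5: the numbers $\xi_i$.} Put $t:=\operatorname{rank}\mc X-1$. Since $|\Omega_p|>p^{10}$, we have $t\geq|\Omega|/3\geq[F:K]/3$. Also
\[
\Lambda\leq N^{1/5}\leq N^{1/4}-1\leq t\leq N^2 .
\]
On the basis of $\mc X$ above, $6N^2x^\sharp(\alpha)$ takes integer values of size at most $N^4$. So there are independent $x_1,\dots,x_t\in\mc X$ with $x_i^\sharp(\alpha)=0$ and $\max|x_i|\leq2N^4$. The numbers $\xi_i:=\xi(x_i)$ are multiplicatively independent, and $h(\xi_i)\leq N^{O(1)}Y$.

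When $\xi_i$ is expanded at $w$ by \eqref{product}, the powers of $q$ cancel, and the factors $1-z$ with $|z|_w=1$ are removed by $c^{x_i}$. Each remaining factor differs from $1$ by at most $|q|_w^{1/N}$, and these differences decrease geometrically with $k$. Hence $|\xi_i-1|_w\leq N^{9}e^{-y_w/N}$, and (ii) follows from \eqref{goodplace}.

Finally, let $\mf p$ be a prime of $F$, and choose a place $w'$ of $K(E[N])$ above it. By \eqref{local}, and because each $c_a(\alpha)$ divides $N^{12N^2}$,
\[
\Big|\ord_{\mf p}\xi_i-6N^2x_i^\sharp(\alpha_{w'})\max\{0,-\ord_{\mf p}j\}\Big|\leq N^{O(1)}\ord_{\mf p}N .
\]
The second term on the left is an integer divisible by $m$. Define $m\ord_{\mf p}\mf c_i$ to be this integer, and put $\mf r_i:=\xi_i\mf c_i^{-m}$. The denominator of $j$ in $F$ has logarithmic norm at most $[F:\mbq]Y$, so (iii) holds.
\hfill$\Box$\\

\noindent\emph{Proof of Lemma \ref{count}.}
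Renumber so that $\mf a_1,\dots,\mf a_{k'}$ is a maximal multiplicatively independent subfamily, and let $\rho<D$ be the unit rank of $F$. The group in question has rank $n=k'+\rho$. There are at least $A^{k'}/\prod_{i\leq k}(kA_i)$ ideals $\prod_{i\leq k'}\mf a_i^{e_i}$ with $0\leq e_i\leq A/(kA_i)$. Keep those in the most frequent ideal class, and divide them all by one of them to obtain principal ideals.

Map each generator $u$ of one of these ideals to the vector $([F_v:\mathbb R]\log|u|_v)_v\in\mathbb R^\rho$, one archimedean place being omitted. The generators of a given ideal map onto a coset of a lattice of covolume $\operatorname{Reg}_F$. By averaging, some translate of the cube $[0,A]^\rho$ receives at least
\[
\frac{A^{n}}{|\operatorname{Cl}_F|\operatorname{Reg}_F\prod_{i\leq k}(kA_i)}
\]
generators. Divide them all by one of them. Each quotient $u$ has $\|u\mc O_F\|\leq A$, and its $\rho$ coordinates are at most $A$ in size. By the product formula the omitted coordinate is at most $(\rho+1)A$ in size. So $2Dh(u)\leq2(\rho+1)A$, and $h(u)\leq A$. We conclude with the standard bound $|\operatorname{Cl}_F|\operatorname{Reg}_F\leq c^D|d_F|$ (see \cite[Chapter XVI, \S1]{lang}).
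\hfill$\Box$\\

For the last proof we need a case of Philippon's zero estimate (\cite{philippon}; see \cite[Theorem 5.1]{wald}).

\begin{theorem}[Philippon]\label{zero}
Let $\Sigma$ be a finite subset of $(\mbg_a^r\times\mbg_m)(\ol\mbq)$ containing the identity. Suppose that a non-zero polynomial, of total degree at most $T\geq1$ in the first $r$ variables and of degree at most $L\geq1$ in the last, vanishes at all sums of $r+1$ elements of $\Sigma$. Then there is a vector subspace $V\subseteq\mbg_a^r$, of codimension $e$ say, such that either $\Sigma$ meets at most $(r+1)T^eL$ cosets of $V\times\{1\}$, or else $e\geq1$ and $\Sigma$ meets at most $(r+1)T^e$ cosets of $V\times\mbg_m$.
\end{theorem}

\noindent\emph{Proof of Lemma \ref{forms}.}
Write $|\cdot|$ for $|\cdot|_w$, and set
\[
A:=(Q^{10n}\Theta P)^{1/(t-1)},\qquad T:=\lceil Q^5A\rceil,\qquad L:=\lceil Q^8\rceil .
\]
Then $\log A\leq Q^2$. Since $QLT\leq Q^{15}A$ and $n\geq t\geq2$, it suffices to derive a contradiction from the assumption $U>QLT$.

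\emph{Step 1: a set of logarithms.} Consider the elements of $\Gamma$ of height at most $A$. If $w$ is archimedean, let $\Sigma_0\subset\mathbb C$ be the set of their principal logarithms, and put $n':=n+1$. If $w$ is finite, they have at most $4DA$ different valuations, so they lie in at most $4DAP$ classes modulo $1+\ell^2\mc O_w$. In that case divide those in the most frequent class by one of them, let $\Sigma_0\subset\ell^2\mc O_w$ be the set of logarithms of the quotients, and put $n':=n$.

In both cases $\exp$ maps $\Sigma_0$ injectively to elements of $\Gamma$ of height at most $2A$. Since $QT\leq Q^7A$ and $n'-t\leq n-1$, our choice of $A$ gives
\begin{equation}\label{many}
\#\Sigma_0\geq\frac{A^{n'-1}}{4D\Theta P}>QL\,(QT)^{n'-t}.
\end{equation}
The numbers $\eta_i:=\log\xi_i$ are linearly independent over $\mbq$, and $|\eta_i|\leq2e^{-U}$. For finite $w$ they lie in $\ell^2\mc O_w$. Together with $\Sigma_0$ they generate an additive group $\mc L$ of rank at most $n'$, with $\exp\mc L\subseteq\Gamma$.

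\emph{Step 2: choice of a subspace.} Let $W_0$ be the $\mbq$-span of the $\eta_i$. Among all $z_0\in\Sigma_0$ and all $\mbq$-spaces $W$ with $W_0\subseteq W\subseteq\mbq\mc L$, choose a pair which maximizes
\[
\#\big(\Sigma_0\cap(z_0+W)\big)\,/\,(QT)^{\dim W-t}.
\]
Put $\Sigma:=(\Sigma_0-z_0)\cap W$ and $r:=\dim W-t$, so that $0\in\Sigma$ and $r+1<Q$. By \eqref{many} and maximality:
\begin{enumerate}
\item[(a)] $\#\Sigma>QLT^r$;
\item[(b)] if $W_0\subseteq W'\subseteq W$ and $W'$ has codimension $e$ in $W$, then $\Sigma$ meets at least $(QT)^e$ cosets of $W'$.
\end{enumerate}
By (b) there are $z_1,\dots,z_r\in\Sigma$ which complete the $\eta_i$ to a basis of $W$. Let $\Sigma^*$ be the set of sums of $r+1$ elements of $\Sigma$. For $z\in\Sigma^*$ we have $h(e^z)\leq4QA$, and $|z|\leq4Q^2A$ if $w$ is archimedean.

\emph{Step 3: coordinates.} For $z\in\mc L$ put $\|z\|:=h(e^z)+|z|$ if $w$ is archimedean, and $\|z\|:=h(e^z)$ otherwise. This function is subadditive and homogeneous, so it extends to $\mbq\mc L$. An element of $F^*$ which is not a root of unity has height at least $1/(11D^3)$ (see \cite[Theorem 3.16]{wald}). A root of unity in $F$ has order at most $2D^2$, and for finite $w$ the group $1+\ell^2\mc O_w$ is torsion-free. Hence $\|z\|\geq Q^{-4}$ for all non-zero $z\in\mc L$. The $\eta_i$ and the elements of $\Sigma^*$ have norm at most $R:=\exp(Q^3)$.

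The lattice $\mc L':=\mc L\cap W$ has rank $r+t\leq Q$. If a sublattice has a basis of $r+t$ vectors of norm at most $R$, then each of its cosets has a representative of norm at most $QR$. Distinct elements of $\mc L'$ of norm at most $QR$ are incongruent modulo any integer greater than $2Q^5R$. So the index of such a sublattice is at most
\[
(2Q^5R+1)^Q\leq B:=\exp(Q^5).
\]
Let $J\leq B$ be the index of the sublattice spanned by the $\eta_i$ and $z_1,\dots,z_r$. For $z\in\mc L'$ write
\[
Jz=\sum_{i=1}^tu_i(z)\eta_i+\sum_{i=1}^ry_i(z)z_i
\]
with integer coefficients. By Cramer's rule, each non-zero coefficient is, up to sign, the index of the lattice obtained on replacing one basis vector by $z$. So for $z\in\Sigma^*$ all the coefficients lie in $[-B,B]$. With $y=(y_1,\dots,y_r)$ and $\lambda(y):=J^{-1}\sum y_iz_i$, we get
\begin{equation}\label{close}
|z-\lambda(y(z))|\leq B^3e^{-U}\leq e^{-LT}\qquad(z\in\Sigma^*).
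\end{equation}

\emph{Step 4: a non-zero determinant.} Consider the matrix with entries $y(z)^\tau e^{kz}\in F$. Its rows are indexed by $z\in\Sigma^*$, and its columns by the monomials $y^\tau$ of degree at most $T$ and the integers $0\leq k\leq L$. It has
\[
\nu:=(L+1)\binom{T+r}{r}
\]
columns, and we claim that they are independent. If not, Theorem \ref{zero} applies to the image of $\Sigma$ under the homomorphism $z\mapsto(y(z),e^z)$. Its first alternative contradicts (a), since $\exp$ is injective on $\Sigma$. Its second contradicts (b), since $\{z\in W:y(z)\in V\}$ contains $W_0$ and has codimension at least $e$.

So there is a non-zero $\nu\times\nu$ minor $\Delta\in F$. Estimating row by row,
\[
h(\Delta)\leq\nu\,(T\log B+4QLA+\log\nu)\leq\nu\,(2Q^5T+4QLA).
\]
Liouville's inequality $\log|\Delta|\geq-Dh(\Delta)$ now gives
\begin{equation}\label{lower}
\nu^{-1}\log|\Delta|\geq-2Q^6T-4Q^2LA .
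\end{equation}

\emph{Step 5: the determinant is small.} Put $M:=\lfloor LT/(4Q)\rfloor$. For $z\in\Sigma^*$ and $0\leq k\leq L$ we have
\begin{equation}\label{taylor}
\Big|e^{kz}-\sum_{i<M}\frac{(k\lambda(y(z)))^i}{i!}\Big|\leq2^{-M}.
\end{equation}
Indeed, if $w$ is archimedean then $|kz|$ and $|k\lambda(y(z))|$ are at most $M/10$, so the tail of the series is at most $2(e/10)^M$. If $w$ is finite they are at most $\ell^{-2}$, so the tail is at most $\ell^{-M}$. By \eqref{close}, replacing $z$ by $\lambda(y(z))$ changes $e^{kz}$ by at most $Le^{M/10-LT}$. This gives \eqref{taylor}, the ultrametric inequality being used when $w$ is finite.

Replace each $e^{kz}$ in our minor by the sum in \eqref{taylor}. The columns of the new matrix are values of polynomials in the space $\sum_{i<M}\lambda^i\,\Pi_T$, where $\Pi_T$ is the space of polynomials in $y$ of degree at most $T$. When $r\geq 1$, take $\lambda$ as one of the coordinates. This shows that the space has dimension at most
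\[
\binom{T+r}{r}+M\binom{T+r-1}{r-1}\leq\binom{T+r}{r}\Big(1+\frac{Mr}{T}\Big)\leq\frac\nu2 .
\]
When $r=0$ it has dimension $1\leq\nu/2$. Thus $\Delta$ is the determinant of a sum of two matrices. The first has rank at most $\nu/2$ and entries of size at most $2B^T\exp(4Q^2LA)$. The second has entries of size at most $B^T2^{-M}$. On expanding by multilinearity, each non-zero term uses at least $\nu/2$ columns of the second matrix. Therefore
\[
|\Delta|\leq2^\nu\,\nu!\,\big(2B^T\exp(4Q^2LA)\big)^\nu\,2^{-M\nu/2},
\]
and so
\begin{equation}\label{upper}
\nu^{-1}\log|\Delta|\leq2Q^5T+4Q^2LA-M/3 .
\end{equation}
Comparing \eqref{lower} and \eqref{upper}, we find
\[
\frac{LT}{15Q}\leq\frac M3\leq4Q^6T+8Q^2LA\leq\Big(\frac4{Q^2}+\frac8{Q^3}\Big)LT,
\]
which is false for $Q\geq100$.
\hfill$\Box$\\

The hypothesis $N\geq\Lambda_E^5$ was used to absorb the discriminant of $K$, the number of potentially multiplicative primes, and the factor $P^{1/(t-1)}$ in Lemma \ref{forms}. The sizes of these primes matter chiefly through this last factor. This suggests a next step towards Question \ref{jonesq}.

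\begin{question}
Is $n_p(E)$ bounded in terms of $K$ and the number of primes at which $j(E)$ is not integral?
\end{question}

\end{document}
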